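\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\J}{\mathsf J}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Optimal gaps and cloaking for stealthy cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund proved that lattice-induced $\R^d$-actions have generating
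stealthy Delone cross-sections. We obtain sharp forms of this theorem.
A free ergodic flow has such a cross-section with intensity $\rho$ and
gap $(-a,a)$ if and only if $\rho$ is an eigenvalue and $\rho>2a$.
In every dimension, a free action induced from a lattice $\Gamma$ can
reproduce any compact part of the spectral gap of $\Gamma$ with two
points per fundamental domain, and two is optimal.

We also answer two questions of Bj\"orklund. Over any ergodic nonatomic
base, all Bragg peaks of the torus factor can be removed. Over a
Bernoulli base, the spectral density can be positive almost everywhere
outside the gap. The first of these results gives Delone processes on
the line with purely absolutely continuous Bartlett spectrum and gap
$(-a,a)$ in the whole possible range $\rho>2a$.
\end{abstract}

\maketitle

\section{Introduction}

A lattice has a large spectral gap but carries no dynamical information
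beyond a torus rotation. We show that an arbitrary free extension of
this rotation can be encoded at the cost of doubling the intensity, and
that the rotation itself can be made invisible in the diffraction.

\subsection{Stealthy cross-sections}

We follow the conventions of \cite{Bjo}. Lebesgue measure is
$\lambda_d$, and
$\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$.
An \emph{$\R^d$-space} is a standard probability space $(X,\mu)$ with a
measure-preserving Borel action, considered modulo invariant null sets;
\emph{free} means essentially free. A Borel set $Y\subset X$ is a
\emph{cross-section} if the sets $Y_x=\{t:t.x\in Y\}$ are nonempty and
locally finite. We always assume that the point process $x\mapsto Y_x$
has local second moments. Its \emph{Bartlett spectrum} $\sigma_Y$ is
defined by
\[
 \operatorname{Var}_\mu\Bigl(\sum_{p\in Y_x}f(p)\Bigr)
 =\int|\widehat f|^2\,d\sigma_Y,\qquad f\in\mathcal S(\R^d).
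\]
We say that $Y$ is \emph{stealthy} if $\sigma_Y$ vanishes near the
origin, \emph{Delone} if the sets $Y_x$ are uniformly Delone, and
\emph{generating} if $x\mapsto Y_x$ is injective on an invariant conull
set.

For a lattice $\Gamma$ and a $\Gamma$-space $(Z,\nu)$, the induced space
$\Ind_\Gamma^{\R^d}(Z)$ consists of the classes
$[t,z]=[t-\gamma,\gamma.z]$, with $\R^d$ translating $t$. We call such
spaces \emph{$\Gamma$-induced}. The intensity and the spectral gap of
the randomly translated lattice are
\[
 \rho_\Gamma:=\operatorname{covol}(\Gamma)^{-1},\qquad
 \Omega_\Gamma:=\R^d\setminus(\Gamma^*\setminus\{0\}).
\]

\subsection{The size of the gap and the main results}

By \cite[Theorem~1.1]{Bjo}, every $\Gamma$-induced space has a
generating stealthy Delone cross-section, and an ergodic flow with a
stealthy cross-section is induced from some lattice. For $\Gamma=\Z^d$,
the construction there has intensity $4$ and gap $(-1,1)^d$. The lower
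bound proved for this gap is $1$; see \cite[Section~8]{Bjo}. Our first
theorem gives necessary and sufficient conditions.

\begin{theorem}[Optimal intensities and gaps]\label{thm:main}
Let $\rho>0$.
\begin{enumerate}
\item Let $d\geq1$ and let $X$ be a free $\Gamma$-induced $\R^d$-space.
Then $X$ has, for every compact $D\subset\Omega_\Gamma$, a generating
cross-section $Y$ of intensity $\rho$ with $\sigma_Y(D)=0$ if and only if
\[
 \rho/\rho_\Gamma\in\{2,3,4,\dots\}.
\]
\item Let $X$ be any free ergodic $\R$-space and let $a>0$. Then $X$ has
a generating cross-section $Y$ of intensity $\rho$ with
$\sigma_Y((-a,a))=0$ if and only if
\[
 \rho\text{ is an eigenvalue of }X\qquad\text{and}\qquad\rho>2a.
\]
\end{enumerate}
In both cases the cross-sections can be chosen Delone.
\end{theorem}

For a bounded symmetric open convex set $\Omega$, put
$\Delta(\Omega):=\inf\{\rho_\Gamma:\Omega\subset\Omega_\Gamma\}$. The
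gaps in \cite{Bjo} are parallelepipeds, and the intensity is
$4\Delta(\Omega)$. The next statement needs neither freeness nor
ergodicity.

\begin{corollary}\label{cor:convex}
Let $X$ be lattice-induced, let $\Omega$ be as above, and let
$\varepsilon>0$. For some $R>0$ there is a generating Delone
cross-section $Y$ with $\sigma_Y(R\Omega)=0$ and intensity less than
$(2+\varepsilon)\Delta(R\Omega)$.
\end{corollary}

For balls in dimensions $8$ and $24$, Cohen, Cohn and Viazovska
\cite{CCV} proved that $\Delta(\Omega)$ is the least intensity of any
stationary point process with gap $\Omega$. Every lattice-induced action
therefore comes within a factor $2+\varepsilon$ of that minimum.

\subsection{Spectral types and cloaking}

For $0<a<1/2$, let
\[
 \Sigma_a:=\bigcup_{n\in\Z^d\setminus\{0\}}
 \bigl\{\xi:\|\xi-n/2\|_1<(1/2-a)\|n\|_1\bigr\}.
\]
This set avoids $\{\|\xi\|_1\leq a\}$. On the line it is
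$\pm\bigcup_{n\geq1}(na,n(1-a))$.

\begin{theorem}[Largest spectral type]\label{thm:type}
Let $X$ be a free $\Z^d$-induced space with maximal spectral type $\fm$,
and let $0<a<1/2$. Then $X$ has a generating Delone cross-section $Y$ of
intensity $1$ such that $\sigma_Y$ is equivalent to $\fm|_{\Sigma_a}$.
\end{theorem}

On the line this is optimal up to endpoints: at intensity $1$, the gap
$(-a,a)$ forces $\supp\sigma_Y\subset\overline{\Sigma_a}$
(Proposition~\ref{prop:line}). For Bernoulli bases the theorem answers
the question in \cite[Section~7.3]{Bjo}; see
Corollary~\ref{cor:bernoulli}.

The examples with continuous components in \cite[Section~7]{Bjo} retain
an atom in $\Gamma^*$. The cloaking question in
\cite[Section~7.2]{Bjo} asks whether this can be avoided for weakly
mixing bases. It can be avoided for all ergodic nonatomic bases.

\begin{theorem}[Cloaking]\label{thm:cloak}
Let $(Z,\nu)$ be an ergodic nonatomic $\Gamma$-space. Then
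$\Ind_\Gamma^{\R^d}(Z)$ has a generating stealthy Delone cross-section
$Y$ with
\[
 \sigma_Y(\Gamma^*)=0.
\]
If $Z$ is free and $\Gamma=N\Z^d$ for an integer $N\geq1$, then, for any
$0<a<1/2$, one can also require intensity $1$ and
$\supp\sigma_Y\subset\overline{\Sigma_a}$.
\end{theorem}

In dimension one, cloaking thus costs nothing in the size of the gap.
For a weakly mixing base, the part of $\sigma_Y$ outside $\Gamma^*$ is
absolutely continuous with respect to the periodic lift of the reduced
spectral type of $Z$ \cite[Section~7.1]{Bjo}. The Bernoulli and Gaussian
bases of \cite[Section~7.3]{Bjo} therefore give the following.

\begin{corollary}
For every $d\geq1$ there are ergodic stealthy Delone processes with
purely absolutely continuous Bartlett spectrum, and others with purely
singular-continuous Bartlett spectrum. On the line, such processes exist
with intensity $\rho$ and gap $(-a,a)$ if and only if $\rho>2a$.
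\end{corollary}

The necessity in the last sentence is part of
Proposition~\ref{prop:line}. We do not determine the best constant for a
fixed convex gap when $d\geq2$; the optimality in
Theorem~\ref{thm:main}(1) concerns gaps exhausting $\Omega_\Gamma$. Nor
do we treat actions in dimension $d\geq2$ which are not lattice-induced.

\subsection{Earlier work}

Bj\"orklund \cite{Bjo2} has since realized arbitrary free ergodic
actions in dimension $d\geq2$ with spectra vanishing to any finite order
at the origin. That construction does not give an open gap. The same
paper shows that bounded discrepancy on the line makes the intensity an
eigenvalue, a principle going back to Hal\'asz \cite{Hal}. This part of
the necessity in Theorem~\ref{thm:main}(2) is therefore essentially
known. For finite periodic systems on the line, the thresholds
$a=\rho/3$ and $a=\rho/2$ appear in the work of Fan, Percus, Stillinger
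and Stillinger \cite{FPSS}.

The idea of coding an orbit in the zeros of a perturbed periodic
function is taken from \cite{Bjo}. Crossings of a cosine with a
band-limited signal were studied by Bar-David \cite{BD} and Logan
\cite{Log}, and band-limited embeddings of dynamical systems by Gutman
and Tsukamoto \cite{GT}. Our analysis on the line follows the
canonical-product method of Olevskii and Ulanovskii \cite{OU}. Zero sets
of trigonometric systems give Fourier quasicrystals in
\cite{AKKV,LT}. Cloaking of independently perturbed lattices, which are
not stealthy, is due to Klatt, Kim and Torquato \cite{KKT}.

\subsection{Proof ideas and organization}

All our configurations are built from the solution sets of systems
$\cos\pi x_j=h_j(x)$, $1\leq j\leq d$, with $h$ band-limited. Their
counting measures have an explicit expansion in Chebyshev polynomials of
$h$. An arbitrarily thin frequency band suffices for generation, so the
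marker frequency of \cite{Bjo} is not needed.

Cloaking means that the mean of the configuration over the base is
exactly Lebesgue measure, and this requires large $h$. A Fredholm
argument shows that Lebesgue measure is a relative interior point of the
attainable means. We copy a random $h$ into the base along Rokhlin
towers, and use the interior point to correct the errors on sets of
summable measure.

Section~\ref{sec:prelim} contains preliminaries and
Section~\ref{sec:rigid} the obstructions. Section~\ref{sec:construction}
completes the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:convex}. Sections~\ref{sec:type} and~\ref{sec:cloak}
prove Theorems~\ref{thm:type} and~\ref{thm:cloak}.

\section{Cross-sections and spectra}\label{sec:prelim}

The \emph{spectrum} of a tempered distribution is the support of its
Fourier transform. A bounded function with compact spectrum extends to
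an entire function of exponential type. By Bernstein's inequality, each
of its derivatives is bounded on each complex strip by a constant times
its supremum norm. We write $\delta_P$ for the counting measure of $P$.

\begin{lemma}\label{lem:pathwise}
Let a stationary point process have intensity $\rho$ and Bartlett
spectrum $\sigma$, and let $\Omega$ be open. Then $\sigma(\Omega)=0$ if
and only if, almost surely,
\begin{equation}\label{eq:gap}
 \widehat{\delta_P}=\rho\delta_0\quad\text{on }\Omega.
\end{equation}
If $0\in\Omega$, then \eqref{eq:gap} implies
$\sup_x\#(P\cap B_1(x))\leq C(\rho,\Omega)$.
\end{lemma}

\begin{proof}
Finite intensity makes $\delta_P$ tempered almost surely. The condition
$\sigma(\Omega)=0$ says that $\sum_Pf=\rho\int f$ almost surely whenever
$\widehat f\in C_c^\infty(\Omega)$, and it suffices to test a countable
dense family. For the last claim, test against the translates of a
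nonnegative such $f$ with $f(0)>0$.
\end{proof}

Let $X=\Ind_\Gamma^{\R^d}(Z)$. A Borel uniformly Delone family with
$P_{\gamma.z}=P_z-\gamma$ defines a Delone cross-section whose return
set at $[t,z]$ is $P_z-t$. An ergodic flow with eigenvalue $1$ is
$\Z$-induced. Both facts are proved in \cite[Section~3]{Bjo}.

Fix a Borel injection $\jmath:X\to[0,1]$ and a bounded fundamental
domain $Q$ for $\Gamma$. For a vaguely continuous function $\phi$ from
positive Radon measures to $[0,1]$, define the \emph{decoding error}
\[
 e_\phi(z,P):=\rho_\Gamma\int_Q
 |\phi(\delta_{P-t})-\jmath([t,z])|\,dt\in[0,1].
\]
It is vaguely continuous in $\delta_P$.

\begin{lemma}\label{lem:decode}
If $\inf_\phi\int e_\phi(z,P_z)\,d\nu=0$, the cross-section defined by
$(P_z)$ is generating. If $(z,P)$ is a random pair for which $[t,z]$ is
a fixed Borel function of $P-t$, then
$\inf_\phi\mathbb E\,e_\phi(z,P)=0$.
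\end{lemma}

\begin{proof}
In the first case $\jmath$ agrees almost everywhere with a function of
the return set. The return map is thus injective on a conull Borel set
$X_1$. By equivariance it is injective on the invariant conull set
$\{x:t.x\in X_1\text{ for almost every }t\}$. The second assertion is
the density of continuous functions in $L^1$.
\end{proof}

\section{Rigidity below twice the lattice intensity}\label{sec:rigid}

\subsection{Spectrum near a lattice}

\begin{lemma}\label{lem:unique}
Suppose that $P$ satisfies \eqref{eq:gap} on $(-b,b)^d$, with
$\rho<2b^d$. If $w$ is bounded on $P$ and $w\delta_P$ has no spectrum in
some translate of $(-b,b)^d$, then $w=0$.
\end{lemma}

\begin{proof}
After multiplying $w$ by a character, the translate is $(-b,b)^d$
itself. Choose $g\in C_c^\infty((-b/2,b/2)^d)$ with $\|g\|_2=1$ and
$|\int g|^2>\rho/2$, and put $f=|\widehat g|^2$. For $p\in P$ we have
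$\sum_{q\in P}f(q-p)=\rho$ and $\sum_{q\in P}w(q)f(q-p)=0$. Hence
\[
 f(0)|w(p)|\leq(\rho-f(0))\|w\|_\infty.
\]
Since $f(0)>\rho/2$, this forces $w=0$.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $0<\varepsilon<1/(4d)$ and $0<\rho<2(1-2\varepsilon)^d$, and write
$Q_\varepsilon=[-\varepsilon,\varepsilon]^d$. If $P$ satisfies
\eqref{eq:gap} on
\[
 \Omega=(-2,2)^d\setminus
 \bigcup_{n\in\Z^d\setminus\{0\}}(n+Q_\varepsilon),
\]
then $P$ is a translate of a lattice.
\end{proposition}

\begin{proof}
Put $W=(-1+2\varepsilon,1-2\varepsilon)^d$. Let $G_j$ be the part of
$\delta_P$ with spectrum in $e_j+Q_\varepsilon$. It is the convolution
of $\delta_P$ with a Schwartz function, so it is bounded. The
distributions $\delta_P-\rho$, $\delta_P-G_j$ and
$\delta_P-\overline{G_j}$ have no spectrum in the translates of
$W+Q_\varepsilon$ by $0$, $e_j$ and $-e_j$, respectively. Therefore
\[
 (\rho-G_j)\delta_P=\rho(\delta_P-G_j)-G_j(\delta_P-\rho)
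\]
has no spectrum in $e_j+W$. Lemma~\ref{lem:unique} gives $G_j=\rho$ on
$P$. It follows that
\[
 |G_j|^2-\rho^2=\rho(\delta_P-\rho)-G_j(\delta_P-\overline{G_j}).
\]
The right side has no spectrum in $W$, while the left side has spectrum
in $Q_{2\varepsilon}\subset W$. Thus
$G_j(\zeta)\overline{G_j(\bar\zeta)}=\rho^2$ on $\mathbb C^d$. A
zero-free entire function of exponential type is the exponential of an
affine function. So $G_j$ is a multiple of a character, with frequency
$\xi_j\in e_j+Q_\varepsilon$.

The vectors $\xi_j$ are a basis of a lattice $\Gamma_1^*$. Since each
$G_j$ is constant on $P$, a translate of $P$ lies in $\Gamma_1$. The
Fourier transform of its counting measure is $\Gamma_1^*$-periodic. It
equals $\rho\delta_0$ near the fundamental domain
$\sum_j[-\frac12,\frac12]\xi_j\subset Q_{5/8}$, and hence equals
$\rho\delta_{\Gamma_1^*}$. This translate of $P$ is therefore all of
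$\Gamma_1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(1)]
We may take $\Gamma=\Z^d$. By Lemma~\ref{lem:pathwise}, there are
uniformly translation-bounded configurations satisfying \eqref{eq:gap}
on open sets which increase to $\Omega_\Gamma$. A vague limit point
$\omega$ of their counting measures is integer-valued, and
$\widehat\omega=\rho\delta_0$ on $\Omega_\Gamma$. For
$\widehat f\in C_c^\infty$, the bounded function $f*\omega$ has finite
spectrum in $\Z^d$, so it is periodic. Hence $\omega$ is
$\Z^d$-periodic, with mass $\rho$ per cell, and $\rho$ is an integer.

If $\rho=1$, take $D=\overline\Omega$ with $\Omega$ as in
Proposition~\ref{prop:lattice}. Almost every return set then has a
nonzero period. This is impossible for a generating cross-section of a
free action.
\end{proof}

\subsection{The structure of stealthy sets on the line}

\begin{proposition}\label{prop:line}
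Let $P\subset\R$ satisfy $\widehat{\delta_P}=\delta_0$ on $(-a,a)$. Then
$P$ is the zero set of
\[
 \cos\pi(\zeta-u)-H(\zeta),
\]
where $u\in\R$ and $H$ is real entire, bounded on $\R$, and of
exponential type at most $\max(0,\pi-2\pi a)$.

If $a\geq1/2$, then $P+2=P$. If $a<1/2$, then $\delta_P-\lambda_1$ has
spectrum in $\overline{\Sigma_a}$, and $c(P):=e^{-2\pi iu}$ is a Borel
function of $P$ with $c(P-t)=e^{2\pi it}c(P)$.
\end{proposition}

\begin{proof}
The measure $\omega=\delta_P-\lambda_1$ is translation bounded. It is
annihilated by convolution with a Schwartz function of integral one, so
$P$ has density one. For $\zeta=x+iy$ with $y>0$, put
\[
 \ell(\zeta):=-\bigl\langle\widehat\omega,\,
 \chi(\xi)\xi^{-1}e^{2\pi i\xi\zeta}\bigr\rangle.
\]
Here $0<a'<a$, and $\chi$ is smooth, zero on $(-\infty,a']$, and one
near $[a,\infty)$. The holomorphic function $\ell$ does not depend on
$a'$ or $\chi$. On each horizontal line it is the convolution of
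$\omega$ with a Schwartz function, whose seminorms are
$O(e^{-2\pi a'y})$ for $y\geq1$. Apply the maximum principle to
$e^{-2\pi ia'\zeta}\ell(\zeta)$ and let $a'\uparrow a$. This gives
\begin{equation}\label{eq:decay}
 |\ell(x+iy)|\leq Ce^{-2\pi ay}\qquad(y\geq1).
\end{equation}

We have $4\pi^2\int_0^\infty\xi e^{2\pi i\xi\zeta}\,d\xi=-\zeta^{-2}$.
Inserting $\chi$ changes this kernel by a function which is
$O((1+|x|)^{-2})$ and has compact spectrum in $(-a,a)$, and which
therefore annihilates $\omega$. Consequently
\[
 \ell''(\zeta)=-\int\frac{d\omega(t)}{(\zeta-t)^2}
 =-\sum_{p\in P}\frac1{(\zeta-p)^2}=(\log F)''(\zeta),
\]
where $F$ is the genus-one canonical product with zero set $P$. So
$\log F-\ell$ is affine. Its slope has imaginary part $-\pi$, since
$\ell'(iy)\to0$ and
$\operatorname{Im}(F'/F)(iy)=-\sum_py/(p^2+y^2)\to-\pi$.
After multiplying $F$ by the exponential of a real affine function, we
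obtain
\[
 2F=q^{-1}e^\ell,\qquad q:=e^{\pi i(\zeta-u)},
\]
for some real $u$.

The function $F$ is bounded on $y=1$, and $|F(x+iy)|$ is even in $y$ and
increases with $|y|$. Thus $H:=\cos\pi(\zeta-u)-F$ is bounded on
$|y|\leq1$. For $y\geq1$ we have $2H=q+q^{-1}(1-e^\ell)$, so
\eqref{eq:decay} gives
\[
 |H(x+iy)|\leq C\bigl(e^{-\pi|y|}+e^{(\pi-2\pi a)|y|}\bigr)
\]
throughout the plane. This proves the first assertion. If $a\geq1/2$,
then $H$ is constant and $P+2=P$.

Let $a<1/2$. Then $e^\ell=1-2Hq+q^2$, and $Hq$ has spectrum in
$[a,1-a]$ on horizontal lines. On a high enough line, the power series
of $\log(1-2Hq+q^2)$ converges uniformly to $\ell$. Its terms have
spectrum in the closed semigroup $\bigcup_{n\geq1}[na,n(1-a)]$. The same
is then true of $\ell$, and of the positive part of the spectrum of the
real measure $\omega$. Finally,
\[
 e^{-2\pi iu}=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R
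 e^{\ell(x+i)}e^{-2\pi i(x+i)}\,dx.
\]
This is Borel in $P$, and replacing $P$ by $P-t$ replaces $\ell$ by
$\ell(\cdot+t)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(2)]
Rescale time so that $\rho=1$. Freeness and generation exclude periodic
return sets, so $a<1/2$. The function $x\mapsto c(Y_x)$ and its
conjugate show that $\pm1$ are eigenvalues.
\end{proof}

\section{The cosine construction}\label{sec:construction}

\subsection{Uniformly Delone zero sets}

For $0<s<1/2$, let $K_s=\{\xi:\|\xi\|_1\leq s\}$. For
$h:\R^d\to\R^d$, set
\[
 F_h(x):=(\cos\pi x_j-h_j(x))_{j=1}^d,\qquad P(h):=F_h^{-1}(0).
\]
Let $\cA(s,A)$ be the set of $h$ with spectrum in $K_s$ such that
$\|h\|_\infty\leq A$ and
\begin{equation}\label{eq:adm}
 \|F_{th}(x)\|+|\det F_{th}'(x)|\geq1/A
 \qquad(x\in\R^d,\ 0\leq t\leq1).
\end{equation}
We call the members of these classes \emph{admissible}. Each class is
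stable under multiplication by $t\in[0,1]$. By Bernstein's inequality,
it is compact for locally uniform convergence. For the same reason, if
$A'<A$, every function with spectrum in $K_s$ which is uniformly close
enough to $\cA(s,A')$ belongs to $\cA(s,A)$. In particular, all
sufficiently small $h$ with spectrum in $K_s$ are admissible.

\begin{lemma}\label{lem:zeros}
The sets $P(h)$, $h\in\cA(s,A)$, are uniformly Delone with uniform
density one, and $h\mapsto\delta_{P(h)}$ is vaguely continuous.
Moreover,
\[
 P(th)=\{p_m(t):m\in(\tfrac12+\Z)^d\}\qquad(0\leq t\leq1),
\]
without repetition. The functions $p_m(t)-m$ vanish at $0$, and are
holomorphic and uniformly bounded on a fixed complex neighborhood of
$[0,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, the inverse of $F_{th}'$ is uniformly bounded at real
zeros. All derivatives of $F_{th}$ are uniformly bounded on complex
strips. The quantitative implicit function theorem therefore shows that
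the real zeros are uniformly separated and depend continuously on $h$.
It also continues each zero at time $t_0$ holomorphically to a disc of
fixed radius about $t_0$, with uniformly bounded derivative and with
real values for real $t$. Continuing forwards and backwards gives the
parametrization. Bounded displacement from a lattice gives the remaining
claims.
\end{proof}

\subsection{The Fourier identity}

Let $T_k$ be the Chebyshev polynomials, $T_k(\cos\theta)=\cos k\theta$.
For $n\in\Z^d$, put $S(n)=\{j:n_j\neq0\}$ and
\[
 W_n(h):=\det\left(\partial_k\,
 \frac{e^{\pi in_jx_j}\,T_{|n_j|}(h_j)}{\pi in_j}\right)_{j,k\in S(n)},
 \qquad W_0(h):=1.
\]
If $h$ has spectrum in $K_s$, then $W_n(h)$ has spectrum in
$n/2+\|n\|_1K_s$. On this set $\|\xi\|_1\geq(1/2-s)\|n\|_1$, so these
spectra form a locally finite family.

\begin{proposition}\label{prop:formula}
If $h$ is admissible and $\widehat f\in C_c^\infty(\R^d)$, then
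\[
 \sum_{p\in P(h)}f(p)=\sum_{n\in\Z^d}\int f\,W_n(h)\,d\lambda_d.
\]
In particular, if $h\in\cA(1/2-a,A)$, then $\delta_{P(h)}-\lambda_d$ has
spectrum in $\overline{\Sigma_a}$.
\end{proposition}

\begin{proof}
Replace $h$ by $th$. The right side is a polynomial in $t$. The left
side is analytic near $[0,1]$ by Lemma~\ref{lem:zeros}, since $f$ decays
rapidly in strips. It thus suffices to treat small $t$.

Put $\theta_j=\pi^{-1}\arccos(th_j)\in(0,1)$. For
$\epsilon\in\{\pm1\}^d$, the map
$\Psi_\epsilon(x)=(x_j+\epsilon_j\theta_j(x))_j$ is $C^1$-close to a
translation and has bounded derivatives. It is a diffeomorphism, and
$P(th)$ is the disjoint union of the sets $\Psi_\epsilon^{-1}(2\Z^d)$.
Poisson summation for $f\circ\Psi_\epsilon^{-1}$ gives
\[
 \sum_{p\in P(th)}f(p)=\sum_n2^{-d}\sum_\epsilon
 \int f\,e^{\pi i\langle n,\Psi_\epsilon\rangle}
 \det\Psi_\epsilon'\,d\lambda_d.
\]
Absorb $e^{\pi in_j\Psi_{\epsilon,j}}$ into the $j$th row and average
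over $\epsilon_j$. The row becomes $e_j$ if $n_j=0$. Otherwise it
becomes the gradient of $e^{\pi in_jx_j}\cos(\pi n_j\theta_j)/(\pi in_j)$.
The resulting determinant is $W_n(th)$.
\end{proof}

\subsection{Orbit recovery from a thin band}

Let $\Gamma\leq\Z^d$ have finite index and let $Z$ be a $\Gamma$-space.
To allow nonfree bases in Theorem~\ref{thm:cloak}, we fix a subgroup
\begin{equation}\label{eq:Lambda}
 \Lambda=\{0\}^r\times m_{r+1}\Z\times\dots\times m_d\Z\leq\Gamma,
 \qquad1\leq r\leq d,\quad m_j\geq1,
\end{equation}
which acts trivially on $Z$. For all other results, $r=d$ and
$\Lambda=0$. Let $\pr$ be the projection onto the first $r$ coordinates,
and let $\Lambda^\perp\subset\R^d$ be the dual group of $\R^d/\Lambda$.

\begin{lemma}\label{lem:code}
Suppose that the characters in $U_0\subset\Lambda^\perp$ separate the
points of $\R^d/\Lambda$, and put $U=U_0+B_\delta(0)$. There is
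$L=L(\delta,r)$ with the following property. If $\Gamma/\Lambda$ acts
freely, or if $\Lambda=0$ and $\Gamma$ is $L$-separated, there is a
Borel family of measures $0\leq\omega_z\leq2\delta_\Gamma$ with
$\omega_{\gamma.z}=\omega_z(\cdot+\gamma)$ such that the Fourier
transform of $\omega_z(\cdot+t)$ on $U$ determines $[t,z]$.
\end{lemma}

\begin{proof}
Choose $\psi\in\mathcal S(\R^r)$ with $\psi(0)=1$ and spectrum in
$B_{\delta/3}(0)$. For large $L$, the matrix $(\psi(y-y'))_{y,y'\in S}$
is within $1/2$ of the identity on $\ell^1(S)$ for every
$L/2$-separated $S$. Given $y_0\in S$, some $\ell^1$-combination of
translates of $\psi$ then equals $1$ at $y_0$ and vanishes on the rest
of $S$.

Choose a Borel set $B\subset Z$ which meets every orbit, such that
$B\cap\gamma.B=\varnothing$ whenever $\gamma\notin\Lambda$ and
$\|\pr\gamma\|<L$. In the free case, take a Borel maximal independent
set in the corresponding bounded-degree graph \cite[Section~4]{KST}. In
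the other case, take $B=Z$. With a Borel injection $\iota:B\to[1,2]$,
set
\[
 \omega_z:=\sum_{\gamma:\,\gamma.z\in B}\iota(\gamma.z)\delta_\gamma.
\]
If $\omega_z(\cdot+t)$ has mass $\iota(b)$ at $y$, then $[t,z]=[-y,b]$.

It remains to compare two such translates $\omega,\omega'$ whose
transforms agree on $U$. Regard them as measures on $\R^d/\Lambda$, and
let $x_0$ be an atom of $\omega$. At most one atom $x_1$ of $\omega'$
satisfies $\|\pr(x_1-x_0)\|<L/2$. Multiplying two of the interpolating
functions above, we get $f$ with spectrum in $B_\delta(0)$ such that
$f\circ\pr$ is $1$ at $x_0$ and vanishes at all atoms of $\omega$ and
$\omega'$ other than $x_0,x_1$. Testing against
$f(\pr x)e^{-2\pi i\langle\xi,x\rangle}$ gives
\[
 \omega(\{x_0\})e^{-2\pi i\langle\xi,x_0\rangle}
 =\omega'(\{x_1\})e^{-2\pi i\langle\xi,x_1\rangle}\qquad(\xi\in U_0),
\]
where the right side is zero if there is no $x_1$. Hence $x_1$ exists,
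the two masses agree, and $x_1=x_0$.
\end{proof}

Let $\Z^d$ act on vector-valued functions by
\[
 (n.h)_j(x):=(-1)^{n_j}h_j(x+n).
\]
This action preserves $\cA(s,A)$, and $P(n.h)=P(h)-n$. A \emph{field} is
a uniformly bounded Borel family $(H_z)_{z\in Z}$ of functions with
spectrum in a common $K_s$, such that $H_{\gamma.z}=\gamma.H_z$. If its
values lie in some $\cA(s,A)$, the family $P(H_z)$ defines a Delone
cross-section $Y_H$ of intensity one.

\begin{proposition}\label{prop:gen}
Let $0<s<\tau<1/2$ and $a=1/2-\tau$. Assume that $m_j>2/\min(a,\tau)$
for $j>r$. Assume also that $\Gamma/\Lambda$ acts freely, or that
$\Lambda=0$ and $\Gamma$ is $L$-separated for a suitable
$L=L(s,\tau,d)$. There is a field $H^*=(H_1^*,0,\dots,0)$, with spectrum
in $K_{s'}$ for some $s'<\tau$, with the following property. For each
$\varepsilon>0$, a single Borel map sends
\[
 P(h+\varepsilon H_z^*)-t\longmapsto[t,z]
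\]
whenever $h$ has spectrum in $K_s$ and $h+\varepsilon H^*_z$ is
admissible. This map uses only the Fourier transform of the
configuration on an open subset of $(e_1/2+K_\tau)\setminus\{e_1/2\}$.
\end{proposition}

\begin{proof}
Let
\[
 V:=\{\xi:s<\|\xi-e_1/2\|_1<\tau,\ \|\xi\|_1<\min(2a,1/2)\}.
\]
For small $c>0$, this set contains $\xi_0=(a+c)e_1$ and the points
$\xi_0+(e_1+e_j)/m_j$, $j>r$. These points, together with a small ball
about $\xi_0$ in $\R^r\times\{0\}$, form a set $U_0$ as in
Lemma~\ref{lem:code}. Choose $\delta$ with $\overline U\subset V$, and
$\widehat\psi\in C_c^\infty(V)$ without zeros on $U$. Put
\[
 G_z:=\psi*\omega_z,\qquad
 H^*_{z,1}:=\operatorname{Re}(e^{-\pi ix_1}G_z).
\]
This defines a field with the required spectrum.

Apply Proposition~\ref{prop:formula} to $h+\varepsilon H^*_z$. The terms
with $\|n\|_1\geq2$ have spectrum in $\{\|\xi\|_1\geq2a\}$. Of the
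others, only $n=e_1$ can have spectrum in $V$. That term is
\[
 \frac1{\pi i}\,\partial_1\Bigl(e^{\pi ix_1}h_1+\frac\varepsilon2G_z
 +\frac\varepsilon2e^{2\pi ix_1}\overline{G_z}\Bigr).
\]
The first summand has spectrum in $e_1/2+K_s$, and the third in
$\{\|\xi\|_1>1/2\}$. Hence
\[
 \psi*\delta_{P(h+\varepsilon H^*_z)-t}
 =\frac\varepsilon{2\pi i}(\partial_1\psi*\psi*\omega_z)(\cdot+t).
\]
Since $\xi_1\widehat\psi(\xi)^2\neq0$ on $U$, the right side is an
injective Borel function of $[t,z]$. It has a Borel inverse by the
Lusin--Souslin theorem.
\end{proof}

\subsection{Passage to induced spaces}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
For (2), rescale so that $\rho=1$. Then $X$ is $\Z$-induced. Take
$\tau=1/2-a$ and $Y=Y_{\varepsilon H^*}$ with $\varepsilon$ small.
Propositions~\ref{prop:formula} and~\ref{prop:gen} give the gap and
generation.

For (1), choose coordinates in which $\Gamma=2\Z\times\Z^{d-1}$, so that
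$\rho_\Gamma=1/2$. If $h=(h_1,0,\dots,0)$, then $W_n(h)=0$ unless
$n_2,\dots,n_d$ are even, that is, unless $n/2\in\Gamma^*$. Choose
$\tau$ so small that
\begin{equation}\label{eq:avoid}
 D\cap(\xi+2\|\xi\|_1K_\tau)=\varnothing
 \qquad(\xi\in\Gamma^*\setminus\{0\}).
\end{equation}
For small $\varepsilon$, the cross-section $Y_{\varepsilon H^*}$ is
generating and Delone, has intensity $2\rho_\Gamma$, and has no spectral
mass on $D$. For intensity $k\rho_\Gamma$, add to each configuration
$k-2$ fixed distinct cosets of $\Gamma$ disjoint from $P(0)$. The family
remains uniformly Delone if $\varepsilon$ is small. Its Fourier
transform changes only on $\Gamma^*$, which affects neither the gap nor
the decoding map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Let $X$ be $\Gamma_0$-induced. Choose $\Gamma_1$ with
$\overline\Omega\subset\Omega_{\Gamma_1}$ and
$2\rho_{\Gamma_1}<(2+\varepsilon)\Delta(\Omega)$. These conditions are
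open, so $\Gamma_1$ can be taken commensurable with $\Gamma_0$. Use
coordinates in which $\Gamma_1=2\Z\times\Z^{d-1}$, and choose $\tau$
satisfying \eqref{eq:avoid} for $\Gamma_1$ and $D=\overline\Omega$. For
a suitable large integer $R$, the lattice $R\Gamma_0$ lies in $\Gamma_1$
and is $L(\tau/2,\tau,d)$-separated. The rescaled action
$(t,x)\mapsto(t/R).x$ is induced from $R\Gamma_0$. The second
alternative in Proposition~\ref{prop:gen} gives it a generating Delone
cross-section of intensity $2\rho_{\Gamma_1}$ and gap $\Omega$, as
above. Undoing the rescaling proves the claim.
\end{proof}

\section{The largest Bartlett spectral type}\label{sec:type}

Let $X=\Ind_{\Z^d}^{\R^d}(Z)$ be free and put $\tau=1/2-a$. Let $\cV$ be
the real vector space of fields with spectrum in $K_s$ for some
$s<\tau$, and let $\overline\cV$ be its closure in the supremum norm.
Take $\fm$ to be a probability measure and write
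\[
 L^2(X)=\int^\oplus\mathcal H_\xi\,d\fm(\xi),
\]
where $g\mapsto g(t.\,\cdot)$ acts on $\mathcal H_\xi$ by
$e^{2\pi i\langle t,\xi\rangle}$. We denote the component of $g$ in
$\mathcal H_\xi$ by $g[\xi]$. The spectrum of a bounded function on $X$
refers to its restrictions to orbits.

For a field $H$, the formula $[t,z]\mapsto W_n(H_z)(t)$ defines a
bounded function $W_n(H)$ on $X$. The sum
\[
 \Theta_H(\xi):=\sum_{n\neq0}W_n(H)[\xi]
\]
is locally finite and polynomial in $H$. For $H\in\overline\cV$ it
depends continuously on $H$, for convergence in $\fm$-measure. It
vanishes off $\Sigma_a$ for $H\in\cV$, and hence also for
$H\in\overline\cV$. For small $H$, Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:density}
 d\sigma_{Y_H}=\|\Theta_H(\xi)\|^2\,d\fm(\xi).
\end{equation}

\begin{lemma}\label{lem:visible}
Let $E\subset\Sigma_a$ be Borel. If $\Theta_H=0$ almost everywhere on
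$E$ for each $H\in\cV$, then $\fm(E)=0$.
\end{lemma}

\begin{proof}
Suppose not, and choose $\xi_0\in\Sigma_a$ in the support of $\fm|_E$.
Write $\xi_0=n/2+m\beta$, with $m=\|n\|_1>0$ and $\|\beta\|_1<\tau$.
Fix $0<\delta<1/(4m)$ such that $\overline{B_\delta(\beta)}$ lies in the
interior of $K_\tau$.

By polynomiality, the hypothesis extends to complex fields, and to the
part of $\Theta_H$ which is homogeneous of degree $|n_j|$ in $H_j$ for
each $j$. Let $H$ have spectrum in $B_\delta(\beta)$. The contribution
of $W_{n'}$ to this part has spectrum within $m\delta$ of
$n'/2+m\beta$. These balls are disjoint. Taking $n'=n$, we find that
\begin{equation}\label{eq:J}
 \det(\partial_k\varphi_j)_{j,k\in S(n)},\qquad
 \varphi_j:=e^{\pi in_jx_j}H_j^{|n_j|},
\end{equation}
has zero components almost everywhere on $E$.

For each $\eta\in\R^d$, there is a uniformly bounded sequence of
functions on $X$ whose spectra shrink to $\eta$ and whose moduli tend to
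one in measure. Indeed, on a large Rokhlin tower with base $B$, take the
function $[t,b]\mapsto e^{2\pi i\langle\eta,t\rangle}$, $t\in[0,L)^d$,
and extend it by zero. Convolve along orbits with
$R^{-d}\psi(t/R)e^{2\pi i\langle\eta,t\rangle}$, where
$\widehat\psi\in C_c^\infty$, $\int\psi=1$, and $L\gg R\to\infty$.

Use these functions, with $\eta=\beta+e_j/2$, as $e^{\pi ix_j}H_j$. We
obtain a bounded sequence of complex fields $H$ along which
$|\varphi_j|\to1$ in measure and, by Bernstein's inequality,
\[
 \nabla\varphi_j=2\pi i\eta_j\varphi_j+o(1),\qquad
 \eta_j:=n_je_j/2+|n_j|\beta,
\]
uniformly. Put $u=\prod_{j\in S(n)}\varphi_j$. Its spectrum shrinks to
$\sum_j\eta_j=\xi_0$.

Let $g$ be bounded on $X$ with spectrum in $B_{\delta/2}(\xi_0)$, and
fix $l\in S(n)$. Replace $H_l$ by $H_l(1+tg\bar u)$, which eventually
has spectrum in $B_\delta(\beta)$, and differentiate \eqref{eq:J} at
$t=0$. The result is a nonzero constant times
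$|u|^2\mathcal Lg+o(1)$. Here $\mathcal L$ is the differential operator
whose symbol is the determinant of $(\eta_{j,k})_{j,k\in S(n)}$ with
$\eta_l$ replaced by $\eta_l+\xi-\xi_0$. Passing to the limit in $L^2$,
we get $(\mathcal Lg)[\xi]=0$ on $E$.

Since $\|\beta\|_1<1/2$, the matrix $(\eta_{j,k})$ is strictly
diagonally dominant. The symbol is therefore nonzero on a ball
$B'\subset B_{\delta/4}(\xi_0)$ about $\xi_0$, and $g[\xi]=0$ on
$E\cap B'$. Any bounded function on $X$ can be convolved to such a $g$
without changing its components on $B'$. Thus $\fm(E\cap B')=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Put $E_H=\{\xi\in\Sigma_a:\Theta_H(\xi)=0\}$. By polynomiality and
Fubini's theorem, for $H,H'\in\cV$ and almost every $t$,
\begin{equation}\label{eq:intersect}
 E_{H+t(H'-H)}\subset E_H\cap E_{H'}\quad\text{modulo $\fm$-null sets}.
\end{equation}
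Choose a countable family in $\cV$ for which $\bigcap E_H$ has least
measure. By Lemma~\ref{lem:visible}, this measure is zero. Repeated use
of \eqref{eq:intersect} gives, for each $k$, a field $H'\in\cV$ with
$\fm(E_{H'})<1/k$. One more use, with $t$ small, shows that
$\{H:\fm(E_H)<1/k\}$ is dense in $\overline\cV$. It is open by
continuity in measure.

Let $\mathcal B$ be an open ball about $0$ in $\overline\cV$, so small
that its fields take values in one class $\cA(\tau,A)$. The sets
\[
 \Bigl\{H\in\mathcal B:
 \inf_\phi\int e_\phi(z,P(H_z))\,d\nu<1/k\Bigr\}
\]
are open by Lemma~\ref{lem:zeros}, and dense by
Proposition~\ref{prop:gen}. Baire's theorem gives $H\in\mathcal B$ in
all the sets of both kinds. Lemma~\ref{lem:decode} and
\eqref{eq:density} complete the proof.
\end{proof}

\begin{corollary}\label{cor:bernoulli}
A nontrivial Bernoulli base admits a generating Delone cross-section of
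its induced space whose Bartlett spectrum vanishes on a compact
star-shaped neighborhood of the origin, and whose absolutely continuous
density is positive almost everywhere outside that neighborhood.
\end{corollary}

\begin{proof}
Take $\Gamma=\Z^d$. Then $\fm$ is equivalent to
$\lambda_d+\delta_{\Z^d}$ \cite[Section~7]{Bjo}, so we only need to
describe the complement of $\Sigma_a$. Let $a\leq1/(2d+2)$ and
$0\neq\xi\notin\Sigma_a$. The choice
$n_j=\operatorname{sgn}(\xi_j)\lceil2|\xi_j|\rceil$ gives
$\|\xi\|_1\leq a\|n\|_1\leq a(2\|\xi\|_1+d)$, so $\|\xi\|_1\leq1/2$.
On this ball, each function $\|\xi-n/2\|_1-\|n\|_1/2$ is positively
homogeneous in $\xi$. The complement of $\Sigma_a$ is the set where
these functions are at least $-a\|n\|_1$, so it is star-shaped.
\end{proof}

For $d=1$ and $a<1/3$, the complement of $\Sigma_a$ is exactly $[-a,a]$.

\section{Cloaking the torus factor}\label{sec:cloak}

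Let $(Z,\nu)$ be ergodic and nonatomic, and put $\tau=1/2-a$. Almost all
points have the same stabilizer $\Lambda$, which has infinite index in
$\Gamma$. By the elementary divisor theorem and a linear change of
coordinates, we may assume that $\Gamma=N\Z^d$ and that $\Lambda$ has
the form \eqref{eq:Lambda}. If $\Lambda=0$, then $N$ is arbitrary.
Otherwise we choose $N$ even and larger than $2/\min(a,\tau)$.
Proposition~\ref{prop:gen} applies in both cases. In this section,
$\cA(s,A)$ contains only $\Lambda$-periodic functions, and
$\T=\R^d/\Gamma$.

\subsection{Attainable mean measures}

For a finite positive $\Gamma$-invariant measure $\alpha$ on some
$\cA(s,A)$ with $s<\tau$, put
\[
 I(\alpha):=\int\delta_{P(h)}\,d\alpha(h).
\]
This measure is $\Gamma$-periodic, and its mean density is the mass of
$\alpha$.

A \emph{noise} is a compactly supported continuous probability density
$p$ on $\R^d$ which is positive at $0$ and even in each coordinate. We
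write $p\to0$ when its support shrinks to the origin. Let $\alpha*p$ be
the image of $\alpha\otimes p$ under $(h,v)\mapsto h+v$. For small
support, this is again an invariant measure on an admissible class. By
the area formula, $I(\alpha*p)$ has the continuous density
\begin{equation}\label{eq:rice}
 I(\alpha*p)(x)=\int p(F_h(x))\,|\det F_h'(x)|\,d\alpha(h).
\end{equation}

Call $\alpha$ \emph{regular} if these densities converge uniformly as
$p\to0$. The limit is then the density of $I(\alpha)$, with which we
identify it. By \eqref{eq:rice}, every $\alpha*p$ as above is regular.
Define the convex cone and the linear space
\[
 \cC:=\{I(\alpha):\alpha\text{ regular}\}\subset C(\T),
 \qquad\mathcal E:=\cC-\cC.
\]

\begin{proposition}\label{prop:interior}
There are $c>0$, $s_*<\tau$ and $A_*$ such that every
$g\in\mathcal E$ with mean one and $\|g-1\|_\infty<c$ equals $I(\alpha)$
for a regular probability measure $\alpha$ on $\cA(s_*,A_*)$. Moreover,
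$1\in\cC$.
\end{proposition}

\begin{proof}
Fix an even multiple $M$ of $N$ with $1/M<\tau$, taking $M=N$ if
$\Lambda\neq0$.

\smallskip\noindent
\emph{Step 1: every $u_0\in\R^d$ lies in $P(h^0)$ for some
$M\Z^d$-periodic admissible $h^0$ with spectrum in $K_{1/M}$.}
By letting $h^0_j$ depend only on $x_j$, we reduce to $d=1$. If
$u_0\notin\Z$, take the constant $\cos\pi u_0$. Otherwise we may
translate to $u_0=0$, and we take
\[
 h^0(x)=1-\varepsilon\Bigl(\cos\frac\pi M-\cos\frac{\pi(2x-1)}M\Bigr).
\]
Then $h^0(0)=1$, $(h^0)'(0)\neq0$, and $h^0(m)<1$ for even
$m\notin M\Z$. For small $\varepsilon>0$, the function
$\cos(\pi x)/h^0(x)$ has one critical point near each integer and no
others. Near odd integers the critical values are negative. Near even
integers they are local maxima, and exceed $1$ by the properties just
listed. So there is no critical value in $[0,1]$. All real zeros of
$\cos\pi x-th^0(x)$, $0\leq t\leq1$, are therefore simple, and
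periodicity gives \eqref{eq:adm}.

\smallskip\noindent
\emph{Step 2: there is an integral operator $R$ on $\T$, with continuous
nonnegative kernel, such that}
\begin{equation}\label{eq:R}
 \varphi+R\varphi\in\cC\qquad(0\leq\varphi\in C(\T)),
\end{equation}
\emph{and these functions come from measures on one admissible class.}
Fix $u_0$ and $h^0$ as in Step~1. Put
$w(x)=\sum_j\sin^2(\pi(x-u_0)_j/M)$, and consider the admissible
functions
\[
 h^0+v+wy,\qquad v,y\in\R^d\text{ small}.
\]
Let $u$ be the zero near $u_0$. Since $v=F_{h^0+wy}(u)$ and
$F_{h^0}'(u_0)$ is invertible, $(u,y)$ are smooth local coordinates for
$(v,y)$. Let $p_i(u,y)$ be the finitely many other zeros modulo $M\Z^d$.
Differentiating $F_{h^0+wy}(p_i)=F_{h^0+wy}(u)$ at $(u_0,0)$ gives
\[
 F_{h^0}'(p_i)\,\partial_yp_i=w(p_i)\,\mathrm{Id}.
\]
As $w$ vanishes only on $u_0+M\Z^d$, each map $(u,y)\mapsto(u,p_i)$ is a
local diffeomorphism.

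Fix a continuous probability density $b$ with small support, and let
$\varphi\geq0$ be continuous and supported near $u_0$. Give the
parameters the measure $\varphi(u)b(y)\,du\,dy$. Let $\alpha$ be the sum
of the translates, over $\Gamma/M\Z^d$, of the resulting measure on
functions. The parameter measure has a continuous compactly supported
density in $(v,y)$. Adding a noise convolves this density in $v$, so the
area formula in $v$ shows that $\alpha$ is regular. On $\T$, the zero
$u$ contributes $\varphi$ to $I(\alpha)$. Each $p_i$ contributes the
image of $\varphi$ under an operator with continuous nonnegative kernel.
A finite partition of unity on $\T$ now gives \eqref{eq:R}.

\smallskip\noindent
\emph{Step 3: symmetric positive functions lie in $\cC$.}
Let $\mathfrak S$ be the finite group of maps of $\T$ generated by
integer translations and coordinate reflections. Letting reflections act
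on $h$ by composition, we see that $\mathfrak S$ preserves regular
measures and the cone $\cC$. Replacing $R$ by the average of its
conjugates, we may assume that it commutes with $\mathfrak S$.

Call the sets $\{x_j\in\Z\}$ \emph{walls}. A continuous nonnegative
$\mathfrak S$-invariant function which vanishes near the walls can be
written as
\[
 b(\cos\pi x_1,\dots,\cos\pi x_d)\prod_j\pi|\sin\pi x_j|,
\]
with $0\leq b\in C_c((-1,1)^d)$ even in each coordinate. It lies in
$\cC$, being the mean measure of constant functions $h$ distributed with
density $b$.

Now let $g>0$ be any continuous invariant function. Choose a continuous
invariant $0\leq\chi\leq1$, equal to one near the walls, with small
integral. The operator $f\mapsto R(\chi f)$ then has small norm on
$C(\T)$. By a Neumann series, $f+R(\chi f)=g$ has a positive invariant
solution $f$. Hence
\[
 g=\bigl(\chi f+R(\chi f)\bigr)+(1-\chi)f\in\cC.
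\]

\smallskip\noindent
\emph{Step 4: the interior point.}
Since $R$ is compact, the range of $\mathrm{Id}+R$ is closed and has
finite codimension. It lies in $\mathcal E$, so $\mathcal E$ is closed.
Choose $g_1,\dots,g_m\in\cC$ for which
\[
 (\varphi,t)\longmapsto\varphi+R\varphi+\sum_it_ig_i
\]
maps $C(\T)\times\R^m$ onto $\mathcal E$. Let $g_*$ be the image of
$(1,(1,\dots,1))$. By the open mapping theorem, a neighborhood of $g_*$
in $\mathcal E$ is realized by regular measures on one admissible class.

For small $\varepsilon>0$, Step~3 gives
$1-\varepsilon\sum_{S\in\mathfrak S}g_*\circ S\in\cC$. Thus
$1=\varepsilon g_*+g'$ with $g'\in\cC$. For $g\in\mathcal E$ near $1$,
the identity
\[
 g=\varepsilon\bigl(g_*+(g-1)/\varepsilon\bigr)+g'
\]
realizes $g$ on a fixed admissible class. If $g$ has mean one, the
realizing measure has mass one.
\end{proof}

\subsection{Copying a law into the base}

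A \emph{test function} on $Z\times\cA(s,A)$ is a bounded function which
is Borel in $z$ and continuous in $h$. For a field $H$ and a noise $p$,
let $\J(H,p)$ be the law of $(z,H_z+v)$ under $\nu\otimes p$. The next
lemma adapts the usual copying argument of ergodic theory to
band-limited functions.

\begin{lemma}\label{lem:copy}
Let $s<s'<\tau$ and $A'<A''$. Suppose that $H_z+v\in\cA(s,A')$ for all
$z$ and all $v\in\supp p$. Let $\alpha$ be an invariant probability
measure on $\cA(s,A')$, let $0\leq\theta\leq1$, and put
\[
 \J=(1-\theta)\J(H,p)+\theta\,\nu\otimes\alpha.
\]
Given finitely many test functions $\Phi$ on $Z\times\cA(s',A'')$, there
are fields $H'$ with values in $\cA(s',A'')$ for which all the integrals
$\int\Phi(z,H'_z)\,d\nu$ are arbitrarily close to $\J(\Phi)$.
\end{lemma}

\begin{proof}
Let $(e,h)$ be a random label. With probability $1-\theta$ it is
$(1,v)$, where $v$ has density $p$. With probability $\theta$ it is
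$(0,h)$, where $h$ has law $\alpha$. Its law $\varpi$ is invariant and
compactly supported, and
\[
 \J(\Phi)=\iint\Phi(z,eH_z+h)\,d\varpi\,d\nu.
\]

Fix $\varepsilon>0$ and $\chi\in C_c^\infty((0,1)^r)$ with
$0\leq\chi\leq1$, equal to one on a cube of volume $1-\varepsilon$. For
a large multiple $L$ of $N$, put $\chi_L(x)=\chi(\pr x/L)$ and
\[
 Q_L=\{q\in\Gamma/\Lambda:\pr q\in[0,L)^r\}.
\]
This finite set tiles $\Gamma/\Lambda$, which acts freely. The Rokhlin
lemma \cite{OW} gives a Borel set $B$ whose translates $q.B$,
$q\in Q_L$, are disjoint and have total measure at least
$1-\varepsilon$.

The functions $(e,h)\mapsto\Phi(q.b,q.(eH_b+h))$ define a Borel map from
$B$ into a finite power of the separable space $C(\supp\varpi)$.
Partition $B$ into countably many sets on which this map varies by less
than $\varepsilon$. Since $\nu$ is nonatomic, we can choose Borel labels
$(e(b),h(b))$ with conditional law $\varpi$ on each piece of positive
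measure. Put $g_b=e(b)H_b+h(b)\in\cA(s,A')$. By the invariance of
$\varpi$,
\begin{equation}\label{eq:levels}
 \sum_{q\in Q_L}\int_B\Phi(q.b,q.g_b)\,d\nu(b)=\J(\Phi)+O(\varepsilon).
\end{equation}

Choose a real Schwartz function $\psi$ with $\widehat\psi=1$ near $K_s$
and with spectrum in $K_{s'}$. Define
\[
 \widetilde H_z:=\sum_{\gamma\in\Gamma/\Lambda:\ \gamma.z\in B}
 (-\gamma).(\chi_Lg_{\gamma.z}),\qquad H'_z:=\psi*\widetilde H_z.
\]
The cutoffs have disjoint supports, and $H'$ is a field. Fix $z$ and
$x$, and let $G$ be obtained from the sum by freezing each cutoff at its
value at $x$. Then $G=tg$ for some $t\in[0,1]$ and $g\in\cA(s,A')$. Thus
$G\in\cA(s,A')$ and $\psi*G=G$. Also,
\[
 \|\widetilde H_z(y)-G(y)\|\leq C\|y-x\|/L\qquad(y\in\R^d),
\]
with $C$ independent of $z$, $x$ and $L$. The value and derivative of
$H'_z$ at $x$ therefore differ from those of $G$ by $O(1/L)$. Since
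\eqref{eq:adm} involves only these data, $H'_z\in\cA(s',A'')$ for large
$L$.

The same estimate shows that $H'_{q.b}-q.g_b=O(1/L)$ on
$B_{\sqrt L}(0)$ for all but a proportion $O(\varepsilon)$ of the
levels. Each $\Phi(z,\cdot)$ is uniformly continuous. Dominated
convergence and \eqref{eq:levels} give
$\int\Phi(z,H'_z)\,d\nu=\J(\Phi)+O(\varepsilon)$ for large $L$.
\end{proof}

\subsection{The limiting cross-section}

\begin{proof}[Proof of Theorem~\ref{thm:cloak}]
Take $c$ and $A_*$ from Proposition~\ref{prop:interior}, and put
$A=A_*+1$. Metrize $\cA(\tau,A)$ so that
$\dist(h,h')\leq\min(1,\|h-h'\|_\infty)$. Call $\cA(s,A')$ an
\emph{inner class} if $s<\tau$ and $A'<A$.

We construct fields $H^k$ and noises $p_k$, supported in
$B_{2^{-k}}(0)$, such that the functions $H^k_z+v$, $v\in\supp p_k$, lie
in an inner class depending on $k$. Put $\J_k=\J(H^k,p_k)$, and let
$g_k\in\cC$ be the mean measure of its second marginal. For $k\geq1$ we
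also choose test functions $\Phi_k(z,h)=e_{\phi_k}(z,P(h))$. We require,
for $k\geq0$,
\begin{align}
 \|g_{k+1}-1\|_\infty&<c\,2^{-k-1},\label{eq:a}\\
 \int\dist(H^k_z,H^{k+1}_z)\,d\nu&<2^{2-k},\label{eq:b}\\
 \J_{k+1}(\Phi_j)&<\J_k(\Phi_j)+2^{1-k}\qquad(1\leq j\leq k),\label{eq:c}\\
 \J_{k+1}(\Phi_{k+1})&<2^{-k-1}.\label{eq:d}
\end{align}

Start with $H^0=0$ and a noise of small support. Given stage $k$, put
$\theta=2^{-k}$ and
\[
 g:=1+\frac{1-\theta}{\theta}(1-g_k).
\]
This function lies in $\mathcal E$, has mean one, and satisfies
$\|g-1\|_\infty<c$; for $k=0$ it equals $1$. Choose $\alpha$ with
$I(\alpha)=g$ by Proposition~\ref{prop:interior}, and put
$\J=(1-\theta)\J_k+\theta\,\nu\otimes\alpha$. The second marginal
$\alpha'$ of $\J$ is regular and is carried by an inner class. Moreover,
\[
 I(\alpha')=1,\qquad
 \int\dist(H^k_z,h)\,d\J\leq2^{1-k},\qquad
 \J(\Phi_j)\leq\J_k(\Phi_j)+2^{-k}.
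\]

Fix a slightly larger inner class. Choose $p_{k+1}$ with such small
support that adding it to this class still gives an inner class, that
\[
 \|I(\alpha'*p_{k+1})-1\|_\infty<c\,2^{-k-1},
\]
and that adding it to $\J$ changes each $\J(\Phi_j)$, $j\leq k$, by less
than $2^{-k}$. Now apply Lemma~\ref{lem:copy} to the test functions
\[
 \dist(H^k_z,h),\qquad
 \int\Phi_j(z,h+v)p_{k+1}(v)\,dv,\qquad
 p_{k+1}(F_h(x))|\det F_h'(x)|,
\]
where $j\leq k$ and $x\in[0,N]^d$. The last family is compact in the
supremum norm, so finitely many $x$ suffice. By \eqref{eq:rice}, we
obtain a field $H'$ which satisfies \eqref{eq:a}--\eqref{eq:c} in place
of $H^{k+1}$.

Let $H^*$ be given by Proposition~\ref{prop:gen} for the spectrum of
$H'$, and put $H^{k+1}=H'+\varepsilon H^*$. For small $\varepsilon>0$,
the strict inequalities persist and we remain in an inner class. The
point $[t,z]$ is a Borel function of $P(H^{k+1}_z+v)-t$, because adding
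the constant $v$ does not enlarge the band containing the spectrum of
$H'_z$. Lemma~\ref{lem:decode} then supplies $\phi_{k+1}$ satisfying
\eqref{eq:d}. This completes the induction.

By \eqref{eq:b}, the fields converge on an invariant conull set to a
field $H$ with values in $\cA(\tau,A)$. The cross-section $Y=Y_H$ is
Delone and has intensity one. Proposition~\ref{prop:formula} gives
$\supp\sigma_Y\subset\overline{\Sigma_a}$. By \eqref{eq:c} and
\eqref{eq:d},
\[
 \int e_{\phi_j}(z,P(H_z))\,d\nu=\lim_{k\to\infty}\J_k(\Phi_j)
 \leq5\cdot2^{-j},
\]
so $Y$ is generating. Finally, \eqref{eq:a} and Lemma~\ref{lem:zeros}
give
\[
 \int_Z\delta_{P(H_z)}\,d\nu(z)=\lambda_d.
\]
Every centered linear statistic is thus orthogonal to the functions on
the torus factor. By ergodicity, the characters of this torus span the
eigenspaces with eigenvalues in $\Gamma^*$. Hence
$\sigma_Y(\Gamma^*)=0$.
\end{proof}

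When the base is not weakly mixing, Theorem~\ref{thm:cloak} does not
control eigenvalues outside $\Gamma^*$.

\begin{question}
Suppose that an ergodic lattice-induced action has nonatomic conditional
measures over its Kronecker factor. Does it have a generating stealthy
Delone cross-section with atomless Bartlett spectrum?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKKV} L.~Alon, M.~Kummer, P.~Kurasov and C.~Vinzant,
\emph{Higher dimensional Fourier quasicrystals from Lee--Yang
varieties}, Invent. Math. 239 (2025).

\bibitem{BD} I.~Bar-David, \emph{An implicit sampling theorem for
bounded bandlimited functions}, Information and Control 24 (1974).

\bibitem{Bjo} M.~Bj\"orklund, \emph{Stealthy point processes and lattice
induction}, arXiv:2607.25616.

\bibitem{Bjo2} M.~Bj\"orklund, \emph{Hyperuniform Delone realizations
and rigidity}, arXiv:2608.16547.

\bibitem{CCV} A.~Cohen, H.~Cohn and M.~Viazovska, \emph{The stealthiest
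particle configurations in $8$ and $24$ dimensions}, arXiv:2609.03121.

\bibitem{FPSS} Y.~Fan, J.~K.~Percus, D.~K.~Stillinger and
F.~H.~Stillinger, \emph{Constraints on collective density variables: one
dimension}, Phys. Rev. A 44 (1991).

\bibitem{GT} Y.~Gutman and M.~Tsukamoto, \emph{Embedding minimal
dynamical systems into Hilbert cubes}, Invent. Math. 221 (2020).

\bibitem{Hal} G.~Hal\'asz, \emph{Remarks on the remainder in Birkhoff's
ergodic theorem}, Acta Math. Acad. Sci. Hungar. 28 (1976).

\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel
chromatic numbers}, Adv. Math. 141 (1999).

\bibitem{KKT} M.~A.~Klatt, J.~Kim and S.~Torquato, \emph{Cloaking the
underlying long-range order of randomly perturbed lattices}, Phys. Rev.
E 101 (2020).

\bibitem{LT} W.~M.~Lawton and A.~K.~Tsikh, \emph{Fourier quasicrystals
on $\R^n$}, arXiv:2403.08659.

\bibitem{Log} B.~F.~Logan, \emph{Click modulation}, AT\&T Bell Lab.
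Tech. J. 63 (1984).

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{Fourier quasicrystals
with unit masses}, arXiv:2009.12810.

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, \emph{Ergodic theory of
amenable group actions. I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2
(1980).

\end{thebibliography}

\end{document}
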